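\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{ques}[dfn]{Question}

\newcommand\inv{^{-1}}
\newcommand\pa{\partial}
\newcommand\kk{\mathbb{K}}
\newcommand\TT{\widehat{T}}
\newcommand\LL{\widehat{L}}
\newcommand\wotimes{\mathbin{\widehat{\otimes}}}
\newcommand\jj{\mathsf{j}}
\newcommand\std{\theta^{\rm std}}
\newcommand\gr{{\rm gr}}
\newcommand\rD{\overline{\Delta}}
\newcommand\tD{\widetilde{\Delta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A classification of the tensorial descriptions of the Turaev cobracket on compact surfaces}
\author{Claude}
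\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For compact surfaces of any genus with boundary, we determine when two
group-like expansions give the same tensorial description of the Turaev
cobracket, and when the description is formal. Nothing is assumed about the
Goldman bracket, because we prove that the cobracket determines it. Formality of
the framed cobracket alone is equivalent to the Kashiwara-Vergne equations up to
conjugation. Formality of the original cobracket is strictly weaker, except
possibly on three surfaces. In positive characteristic no description is formal.
\end{abstract}

\begin{center}
{\bf Introduction}
\end{center}

The Goldman bracket \cite{Go} and the Turaev cobracket \cite{T} are defined by
the intersections and the self-intersections of free loops on an oriented
surface. An expansion $\theta$ of the fundamental group turns them into
operations on cyclic words, called their tensorial descriptions. Kawazumi
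\cite{K} computed the description $\delta^\theta$ of the cobracket for the
standard expansion in genus $0$, and found the Bernoulli numbers in it. He
conjectured that $\delta^\theta$ is formal, that is, equal to its lowest degree
term, when $\theta$ comes from a solution of the Kashiwara-Vergne (KV) problem
\cite{AT}.

Alekseev, Kawazumi, Kuno and Naef \cite{AKKN1} proved the conjecture, and
Massuyeau \cite{M} independently obtained a formal description in genus $0$.
Formal descriptions in every genus were then given in \cite{AKKN2} and by Hain
\cite{H}. The strongest converse known to us is in \cite{AKKN3}: a group-like
expansion makes \emph{both} the Goldman bracket \emph{and} the \emph{framed}
cobracket formal if and only if it is conjugate to one coming from a KV solution.
There the first KV equation is extracted from the bracket, and the second from
the framed cobracket. So the converse of Kawazumi's conjecture itself is left
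open.

\begin{ques}\label{Q}
Suppose only that the description of the Turaev cobracket by a group-like
expansion $\theta$ is formal. Does $\theta$ come from a solution of the KV
problem, up to conjugation?
\end{ques}

In this paper we classify the descriptions $\delta^\theta$ for all group-like
expansions and all compact surfaces with boundary and negative Euler
characteristic (Theorem \ref{class}). The main step is that $\delta^\theta$
determines the description of the bracket. This holds over any field, and also
for expansions which are not group-like (Theorem \ref{rigid}). It follows that
the answer to Question \ref{Q} is yes for the framed cobracket. For the original
cobracket, the one studied in \cite{K}, the answer is no on every such surface
except possibly $\Sigma_{0,3}$, $\Sigma_{0,4}$ and $\Sigma_{1,1}$ (Theorem
\ref{exotic}). On these three surfaces our criterion for formality is valid, but
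we have not decided whether it is weaker than the KV equations. Finally we show
that formal descriptions exist only in characteristic $0$ (Theorem \ref{charp}).

Several earlier works are close to ours. The expression of the cobracket as a
divergence, and the use of a Jacobian cocycle, are due to \cite{AKKN2}. The
kernel of the reduced coproduct, which enters our criterion, appears in
Taniguchi's work \cite{Ta2} on automorphisms of the Lie bialgebra of a closed
surface. Enomoto, and Enomoto, Kuno and Satoh \cite{EKS}, found that the original
cobracket misses a part of the Enomoto-Satoh trace in large genus. Theorem
\ref{exotic} rests on the same phenomenon, which we exhibit in every genus,
including $0$. Chas and Krongold \cite{CK} recovered self-intersection numbers
from the cobracket of powers. Our proof of Theorem \ref{rigid} treats the
cobracket as a second order operator on spaces of representations, a point of
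view related to \cite{ANPS}.

\section{Statement of the Results}

Let $S=\Sigma_{g,n+1}$ be a compact connected oriented surface of genus $g$ with
boundary components $\pa_0S,\dots,\pa_nS$. We always assume $n\geq0$ and
$r:=2g+n\geq 2$. Take $*\in\pa_0S$ and standard free generators
$\alpha_i,\beta_i$ ($1\leq i\leq g$), $\gamma_k$ ($1\leq k\leq n$) of
$\pi=\pi_1(S,*)$. Thus $\gamma_k$ goes positively around $\pa_kS$, and
$\gamma_0:=\prod_i\alpha_i\beta_i\alpha_i\inv\beta_i\inv\prod_{k\geq1}\gamma_k$
goes negatively around $\pa_0S$.

Let $\kk$ be a field, and $T$ the free associative $\kk$-algebra on letters
$x_i,y_i$ of weight $1$ and $z_k$ ($1\leq k\leq n$) of weight $2$. We put
$z_0:=\sum_i[x_i,y_i]+\sum_{k\geq1}z_k$. We also list the generators of $\pi$ as
$c_1,\dots,c_r$ and the corresponding letters as $v_1,\dots,v_r$. The completion
$\TT$ is a complete Hopf algebra with primitive letters, coproduct $\Delta$,
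antipode $\iota$ and augmentation $\varepsilon$. Let $H$ be the span of the
letters, and $\LL$ the closed Lie algebra they generate.

\begin{dfn}
An \emph{expansion} is a homomorphism $\theta:\pi\to\TT^\times$ such that
$\theta(c_k)-1-v_k$ consists of terms of weight greater than that of $v_k$, for
every $k$. It is \emph{group-like} if $\kk$ has characteristic $0$ and every
$\theta(\gamma)$ is group-like.
\end{dfn}

The group-like expansions are those of \cite{AKKN2}, and in genus $0$ those of
\cite{K}. The standard one is given by $\std(c_k)=e^{v_k}$. The word
\emph{conjugate} will always mean conjugate by a group-like element of $\TT$.

Let $|\TT|$ be the quotient of $\TT$ by the closed span of the commutators, and
put $N:=|\TT|/\kk|1|$. The two quotient maps are written $|\ |$ and $|\ |'$. An
expansion identifies the completion of $\kk\pi$ along the augmentation ideal with
$\TT$. It carries the Goldman bracket to a bracket $[\ ,\ ]^\theta$ on $|\TT|$,
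and the Turaev cobracket to a map
$$
\delta^\theta:N\to N\wotimes N.
$$
A framing $f$ of $S$ gives a lift $\delta^f$ of the cobracket \cite{AKKN2}, with
description $\delta^{f,\theta}:|\TT|\to|\TT|\wotimes|\TT|$. Each of these
descriptions has its lowest term in weight $-2$, and this term does not depend on
$\theta$ \cite[\S3]{AKKN2}. We call a description \emph{formal} if it is
homogeneous of weight $-2$.

\begin{thm}\label{rigid}
Let $\theta$ and $\theta'$ be expansions over any field. If
$\delta^\theta=\delta^{\theta'}$, then $[\ ,\ ]^\theta=[\ ,\ ]^{\theta'}$. If
$\delta^\theta$ is formal, then $[\ ,\ ]^\theta$ is formal.
\end{thm}

Now let $\theta$ be group-like. Define the Fox derivatives $\pa_l=\pa_{v_l}$ by
$a=\varepsilon(a)+\sum_l(\pa_la)v_l$. The matrix $(\pa_l\theta(c_k))_{k,l}$ is
unipotent modulo the augmentation ideal, so we may put
$$
\jj(\theta):=\bigl|\tr\log(\pa_l\theta(c_k))_{k,l}\bigr|\in|\TT|.
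$$
For the standard expansion this is where the Bernoulli numbers occur:
$$
\jj(\std)=\sum_{k=1}^r\Bigl|\log\frac{e^{v_k}-1}{v_k}\Bigr|
=\sum_{k=1}^r\Bigl(\frac12|v_k|+\sum_{m\geq1}\frac{B_{2m}}{2m\,(2m)!}|v_k^{2m}|\Bigr).
$$
Let $Z_\theta$ and $Z$ be the closed spans of the elements $|\theta(\gamma_k)^m|$
and $|z_k^m|$ respectively, where $0\leq k\leq n$ and $m\geq0$. Their images in
$N$ are denoted by $Z'_\theta$ and $Z'$. The coproduct induces the \emph{reduced
coproduct} $\rD:|\TT|\to N\wotimes N$, $|a|\mapsto(|\ |'\otimes|\ |')\Delta a$.
It vanishes on $|H|$ and sends $Z$ into $Z'\wotimes Z'$.

We recall the KV problem for a framing $f$ from \cite[\S2.4]{AKKN3}. For a
continuous Hopf automorphism $F$ of $\TT$ whose associated graded map is the
identity, put $\jj(F):=|\tr\log(\pa_lF(v_k))|$. Then $F$ is a solution if
$F(z_k)$ is conjugate to $z_k$ for $k\geq1$, and
\begin{equation}\label{KV}
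F(z_0)=\log\std(\gamma_0),\qquad \jj(F)-\jj(\std)-\lambda_f\in Z_{\std}.
\end{equation}
Here $\lambda_f\in|H|$ is a linear term made from the rotation numbers of $f$ and
the conjugating elements; its value will play no role. We then call
$F\inv\circ\std$ a \emph{KV expansion} for $f$.

\begin{thm}\label{class}
Let $\theta$ and $\theta'$ be group-like expansions.
\begin{enumerate}
\item We have $\delta^\theta=\delta^{\theta'}$ if and only if $\theta(\gamma_k)$
is conjugate to $\theta'(\gamma_k)$ for each $0\leq k\leq n$, and
$\rD(\jj(\theta)-\jj(\theta'))\in Z'_\theta\wotimes Z'_\theta$.
\item The description $\delta^\theta$ is formal if and only if $\theta(\gamma_k)$
is conjugate to $e^{z_k}$ for each $0\leq k\leq n$, and
$\rD\,\jj(\theta)\in Z'\wotimes Z'$.
\item For any framing $f$, the description $\delta^{f,\theta}$ is formal if and
only if $\theta$ is conjugate to a KV expansion for $f$.
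\end{enumerate}
\end{thm}

\begin{thm}\label{exotic}
Suppose that $\kk$ has characteristic $0$ and $3g+n\geq4$. Then there is a
group-like expansion $\theta$ such that $\delta^\theta$ is formal, but $\theta$
is not conjugate to a KV expansion for any framing.
\end{thm}

\begin{thm}\label{charp}
If $\kk$ has positive characteristic, then $\delta^\theta$ is not formal for any
expansion $\theta$.
\end{thm}

In particular, let $\theta$ be an expansion over $\mathbb{Q}$, group-like or not,
with $\delta^\theta$ formal. Then every prime divides the denominator of some
coefficient of $\theta$, since otherwise we could reduce modulo that prime.

\section{Preliminaries}

We use the based loop operations with the conventions of \cite[\S2]{K}. For
generic based loops $\gamma$ and $\gamma'$, with local intersection numbers
$\epsilon_p$, they are
\begin{align*}
\eta(\gamma,\gamma')&=\textstyle\sum_{p\in\gamma\cap\gamma'}\epsilon_p\,\gamma_{*p}\gamma'_{p*},\\
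\kappa(\gamma,\gamma')&=-\textstyle\sum_{p\in\gamma\cap\gamma'}\epsilon_p\,\gamma_{*p}\gamma'_{p*}\otimes\gamma'_{*p}\gamma_{p*},\\
\mu(\gamma)&=-\textstyle\sum_{p=\gamma(t_1)=\gamma(t_2),\ t_1<t_2}\epsilon_p\,\gamma_{0t_1}\gamma_{t_21}\otimes|\gamma_{t_1t_2}|'.
\end{align*}
They satisfy the product formulas \cite{KK2}
\begin{align}
\kappa(a_1a_2,b)&=\kappa(a_1,b)(1\otimes a_2)+(a_1\otimes1)\kappa(a_2,b),\label{p1}\\
\kappa(a,b_1b_2)&=\kappa(a,b_1)(b_2\otimes1)+(1\otimes b_1)\kappa(a,b_2),\label{p2}\\
\mu(ab)&=\mu(a)(b\otimes1)+(a\otimes1)\mu(b)+(1\otimes|\ |')\kappa(a,b).\label{p3}
\end{align}
By these formulas $\kappa$ and $\mu$ lower the augmentation filtration by at most
$2$, so they extend to the completions over any field. We write
$\kappa=\kappa'\otimes\kappa''$, omitting the summation, and
$\alt(a\otimes b)=a\otimes b-b\otimes a$. The cobracket and the bracket are
\begin{equation}\label{db}
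\delta(|a|')=\alt(|\ |'\otimes1)\mu(a),\qquad
[|a|,|b|]=-|\kappa'(a,b)\kappa''(a,b)|.
\end{equation}
The bracket is induced by the derivations
$\sigma(|a|):b\mapsto-\kappa''(a,b)\kappa'(a,b)$.

By a \emph{pair} on $T$ we mean any linear maps $\mu:T\to T\otimes(|T|/\kk|1|)$
and $\kappa:T\otimes T\to T\otimes T$ which satisfy (\ref{p1})--(\ref{p3}). We put
$\delta_\mu:=\alt(|\ |'\otimes1)\mu$. The three conditions are linear and
homogeneous. Hence, for every expansion $\theta$, each weight component of the
description $(\mu^\theta,\kappa^\theta)$ is a pair on $T$.

\begin{lem}\label{trace}
Let $\kk$ be algebraically closed. For $X\in M_d(\kk)^r$ let
$\rho_X:T\to M_d(\kk)$ be given by $v_k\mapsto X_k$. If $\tr\rho_X(a)=0$ for all
$d\geq2$ and all $X$, then $|a|=0$.
\end{lem}
\begin{proof}
By rescaling $X$ we may assume that all words in $a$ have the same length. Length
$0$ is clear. Otherwise let $w=w_0^e$ be a word of this length, where $w_0$ has
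length $d$ and is not a proper power. Let $X_k$ be the sum of the matrix units
$E_{i,i+1}$, $i\in\mathbb{Z}/d$, over the positions $i$ of $v_k$ in $w_0$. If
$d=1$, add a zero block. A word of the same length as $w$ has trace $1$ if it is
a rotation of $w$, and trace $0$ otherwise. So $|w|$ has coefficient $0$ in $|a|$.
\end{proof}

In the rest of this section $\kk$ has characteristic $0$. A group-like expansion
$\theta$ is \emph{special} if $\theta(\gamma_0)=e^{z_0}$ and $\theta(\gamma_k)$
is conjugate to $e^{z_k}$ for $k\geq1$. KV expansions are special. We will use
the following known results.

\begin{thm}\label{known}
Let $\theta$ be a group-like expansion.
\begin{enumerate}
\item {\rm(\cite{KK1,KK3,MT}, \cite{AKKN2})} If $\theta$ is special, then
$\sigma^\theta$ equals a map $\sigma_\gr$ which is homogeneous of weight $-2$ and
independent of $\theta$. We denote the induced bracket by $[\ ,\ ]_\gr$.
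\item {\rm(\cite[Theorem 2.5]{AKKN3})} If $[\ ,\ ]^\theta$ is formal, then
$\theta$ is conjugate to a special expansion.
\item {\rm(\cite{CBEG}, \cite[Appendix]{AKKN2})} The center of
$(|\TT|,[\ ,\ ]_\gr)$ is $Z$.
\item {\rm(\cite{AKKN1,AKKN2}, \cite[Theorem 2.9]{AKKN3})} Both $[\ ,\ ]^\theta$
and $\delta^{f,\theta}$ are formal if and only if $\theta$ is conjugate to a KV
expansion for $f$. On each $S$, KV expansions exist for at least one framing.
\item {\rm(\cite[Theorem 5.16]{AKKN2}, see also \cite[Theorem 2.1]{Ta1})} Let
$\pa/\pa c_k:\kk\pi\to\kk\pi\otimes\kk\pi$ be the derivation, for the outer
bimodule structure, with $c_l\mapsto\delta_{kl}1\otimes1$. Then
$\delta(a)=\sum_k(|\ |'\otimes|\ |')\frac{\pa}{\pa c_k}\bigl(\sigma(a)(c_k)\bigr)$.
\end{enumerate}
\end{thm}

For a derivation $u$ of $\LL$, put $\dv u:=\sum_k|\pa_ku(v_k)|$. The map
$|\tr\log|$ is additive on products of the matrices we consider, by the
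Baker-Campbell-Hausdorff formula. So the chain rule gives
$\jj(F\theta)=F\jj(\theta)+\jj(F)$, and likewise for a product of two
automorphisms. Differentiating along $e^{tu}$, for $u$ of positive weight, we get
\begin{equation}\label{jexp}
\jj(e^u\theta)=e^u\jj(\theta)+\frac{e^u-1}{u}\dv u.
\end{equation}
For $l\in\LL$ we have $\dv(\ad l)=\sum_k|l-v_k\pa_kl|=(r-1)|l|$, and
$|\LL|=|H|$. Thus conjugating $\theta$ changes $\jj(\theta)$ by an element of
$|H|$, and changes neither $\delta^\theta$ nor $\rD\,\jj(\theta)$. If
$F\theta=\std$ and $F$ satisfies (\ref{KV}), then
$F\jj(\theta)=\jj(\std)-\jj(F)$ lies in $|H|+Z_{\std}=F(|H|+Z)$. Therefore
\begin{equation}\label{KVj}
\jj(\theta)\in|H|+Z\quad\text{if $\theta$ is conjugate to a KV expansion.}
\end{equation}

The next formula is the change of coordinates of \cite{AKKN2}, written in terms
of $\jj(\theta)$. For a continuous derivation $u$ of $\TT$ put
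$\Div u:=\sum_k(|\ |'\otimes|\ |')\frac{\pa}{\pa v_k}u(v_k)$, with $\pa/\pa v_k$
defined as in Theorem \ref{known}(5). We write $\tD:=(1\otimes\iota)\Delta$.
Derivations act on $N\wotimes N$ by the Leibniz rule.

\begin{prop}\label{formula}
For any group-like expansion $\theta$ and any $a\in N$, we have
$$
\delta^\theta(a)=\Div\sigma^\theta(a)+\sigma^\theta(a)\cdot(1\otimes\iota)\rD\,\jj(\theta).
$$
\end{prop}
\begin{proof}
Put $C_k=\theta(c_k)$. The bimodule of $1$-forms on $\TT$ is a free module over
$\TT\wotimes\TT^{\rm op}$, with the two bases $(dv_k)$ and $(dC_k)$. Write
$\Delta b=b_{(1)}\otimes b_{(2)}$ and $D(b):=(db_{(1)})\iota(b_{(2)})$. Then
$D(bb')=D(b)\varepsilon(b')+\tD(b)\cdot D(b')$ and $D(v_l)=dv_l$, so that
$D(b)=\sum_l\tD(\pa_lb)\cdot dv_l$. Since $D(C_k)=(dC_k)C_k\inv$, we obtain
$dC=\mathbf{M}\,dv$ with $\mathbf{M}_{kl}=(1\otimes C_k)\tD(\pa_lC_k)$. The map
$\tD$ is an algebra homomorphism to $\TT\wotimes\TT^{\rm op}$. Hence
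$$
|\tr\log\mathbf{M}|=\textstyle\sum_k|1|\otimes|\log C_k|+\tD\,\jj(\theta).
$$
Let $U$ and $U'$ be the matrices of the Lie derivative along $u=\sigma^\theta(a)$
in the bases $dv$ and $dC$. Then
$U'=u(\mathbf{M})\mathbf{M}\inv+\mathbf{M}U\mathbf{M}\inv$, and so
$|\tr U'|=|\tr U|+u|\tr\log\mathbf{M}|$. In $N\wotimes N$, the element $|\tr U|$
is $\Div u$, and $|\tr U'|$ is $\delta^\theta(a)$ by Theorem \ref{known}(5).
\end{proof}

\section{Proof of the Results}

\subsection{The cobracket determines the bracket}

In this subsection $\kk$ is algebraically closed, of any characteristic, and
$(\mu,\kappa)$ is a pair on $T$ with $\delta_\mu=0$.

\begin{lem}\label{offdiag}
Let $d\geq1$ and $X,Y\in M_d(\kk)^r$. Suppose that $\rho_X$, $\rho_Y$ and
$\varepsilon$ are irreducible and pairwise non-isomorphic, and let $I$ be the
intersection of their kernels. Then $(\rho_X\otimes\rho_Y)\kappa(a,b)=0$ for all
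$a,b\in I$.
\end{lem}
\begin{proof}
The functionals $\tau_X=\tr\rho_X-d\varepsilon$ and
$\tau_Y=\tr\rho_Y-d\varepsilon$ are defined on $|T|/\kk|1|$ and vanish on $|I|'$.
So (\ref{p3}) gives, for $a,b\in I$,
$$
0=(\tau_X\otimes\tau_Y)\delta_\mu(ab)=(\tau_X\otimes\tau_Y-\tau_Y\otimes\tau_X)\kappa(a,b).
$$
We have $T/I\cong M_d(\kk)\times M_d(\kk)\times\kk$. Choose $e,e'\in T$ with
images $(M,0,0)$ and $(0,M',0)$. By (\ref{p1}) and (\ref{p2}),
$\kappa(ea,e'b)\equiv(e\otimes e')\kappa(a,b)$ modulo $I\otimes T+T\otimes I$.
The identity above for $ea$ and $e'b$ therefore reads
$\tr(M\rho_X\kappa'(a,b))\tr(M'\rho_Y\kappa''(a,b))=0$. As $M$ and $M'$ are
arbitrary, the lemma follows.
\end{proof}

To reach the bracket we let $Y$ tend to $X$.

\begin{prop}\label{diag}
We have $|\kappa'(a,b)\kappa''(a,b)|=0$ for all $a,b\in T$.
\end{prop}
\begin{proof}
Let $d\geq2$. We identify $V=M_d(\kk)^r$ with its dual by
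$\langle\phi,\xi\rangle=\sum_k\tr(\phi_k\xi_k)$. For $X,Y\in V$, $M\in M_d(\kk)$
and a word $a$, put
$$
\nabla_{XY}(a,M):=\Bigl(\sum_{a=a_1v_ka_2}\rho_Y(a_2)M\rho_X(a_1)\Bigr)_k\in V,
$$
and extend this linearly in $a$. Define a bilinear form on $V$, depending
polynomially on $X$ and $Y$, by
$$
P_{XY}(\phi,\psi):=\sum_{k,l}\tr\bigl(\phi_k\,\rho_X\kappa'(v_k,v_l)\,\psi_l\,\rho_Y\kappa''(v_k,v_l)\bigr).
$$
From (\ref{p1}) and (\ref{p2}) we get
\begin{equation}\label{P}
\tr\bigl(M\rho_X\kappa'(a,b)\,M'\rho_Y\kappa''(a,b)\bigr)
=P_{XY}\bigl(\nabla_{XY}(a,M),\nabla_{YX}(b,M')\bigr).
\end{equation}
Let $B_{XY}:=\{(X_kC-CY_k)_k;\ C\in M_d(\kk)\}\subset V$.

Suppose first that $\rho_X$ and $\rho_Y$ are irreducible and non-isomorphic, and
let $I$ be as in Lemma \ref{offdiag}. For $\xi\in V$, let $D_\xi:T\to M_d(\kk)$ be
defined by $D_\xi(v_k)=\xi_k$ and
$D_\xi(ab)=\rho_X(a)D_\xi(b)+D_\xi(a)\rho_Y(b)$. Then
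$\langle\nabla_{XY}(a,M),\xi\rangle=\tr(MD_\xi(a))$. If this vanishes for all
$a\in I$ and all $M$, then $D_\xi$ is a derivation on the product of matrix
algebras $T/I$. So it is inner, which means $\xi\in B_{XY}$. Hence the span of the
$\nabla_{XY}(a,M)$ with $a\in I$ contains $B_{XY}^\perp$. The same holds with $X$
and $Y$ exchanged. Lemma \ref{offdiag} and (\ref{P}) now give
\begin{equation}\label{perp}
P_{XY}(B_{XY}^\perp,B_{YX}^\perp)=0.
\end{equation}

Next fix $a,b\in T$ and an irreducible $\rho_X$. Put $\phi=\nabla_{XX}(a,1)$ and
$\psi=\nabla_{XX}(b,1)$. Both lie in $B_{XX}^\perp$, since commutators have trace
$0$. We have $\dim B_{XX}=d^2-1$, so $\dim V/B_{XX}=(r-1)d^2+1>2$. Thus there is
$\xi\notin B_{XX}$ with $\langle\phi,\xi\rangle=\langle\psi,\xi\rangle=0$. Put
$Y=X+t\xi$, and choose a basis $C_1,\dots,C_{d^2-1}$ of a complement of $\kk1$ in
$M_d(\kk)$. For $t\neq0$, the space $B_{XY}$ is spanned by
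$$
\xi\quad\text{and}\quad(X_kC_i-C_iY_k)_k,\quad1\leq i\leq d^2-1.
$$
These $d^2$ vectors are polynomial in $t$. At $t=0$ they are linearly independent
and orthogonal to $\phi$. By Cramer's rule there is a rational function
$\phi(t)\in V$, regular at $0$, which is orthogonal to them and has
$\phi(0)=\phi$. In the same way we find $\psi(t)\in B_{YX}^\perp$ with
$\psi(0)=\psi$.

For all but finitely many $t$, the representation $\rho_Y$ is irreducible and
$\dim B_{XY}=d^2$. The latter says that there is no non-zero intertwiner between
$\rho_Y$ and $\rho_X$. So $P_{XY}(\phi(t),\psi(t))=0$ by (\ref{perp}). Setting
$t=0$ and using (\ref{P}), we obtain $\tr\rho_X(\kappa'(a,b)\kappa''(a,b))=0$.
The irreducible $X$ are Zariski dense in $V$ because $r\geq2$, and Lemma
\ref{trace} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We may extend the field. If $\delta^\theta=\delta^{\theta'}$, apply Proposition
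\ref{diag} to each weight component of
$(\mu^\theta-\mu^{\theta'},\kappa^\theta-\kappa^{\theta'})$. If $\delta^\theta$ is
formal, apply it to each component of $(\mu^\theta,\kappa^\theta)$ of weight
different from $-2$. The assertions follow from (\ref{db}) and continuity.
\end{proof}

\subsection{The classification}

In this subsection and the next, $\kk$ has characteristic $0$.

\begin{lem}\label{inv}
An element $R\in N\wotimes N$ is annihilated by every $\sigma_\gr(a)$ if and only
if $R\in Z'\wotimes Z'$.
\end{lem}
\begin{proof}
The condition is sufficient by Theorem \ref{known}(3). Conversely, we may assume
that $R$ is homogeneous, of weight $e$ say. Write $R=\sum_is_i\otimes t_i$, where
the $s_i,t_i\in|T|$ are homogeneous of positive weight and the $t_i$ are linearly
independent. Let $a$ be homogeneous of weight greater than $e+2$. In
$$
\textstyle\sum_i[a,s_i]_\gr\otimes t_i+\sum_is_i\otimes[a,t_i]_\gr=0,
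$$
the left factors have weight greater than $e$ in the first sum and less than $e$
in the second. Hence $[a,s_i]_\gr=0$. So the derivation $u=\sigma_\gr(s_i)$ of
$T$ annihilates all cyclic words of large weight. For a non-empty word $w$, this
gives $|w^mu(w)|=0$ for all large $m$.

Let $X$ be a tuple of invertible matrices over the algebraic closure of $\kk$. By
the Cayley-Hamilton theorem, $1$ is a linear combination of arbitrarily high
powers of $\rho_X(w)$. Thus $\tr\rho_X(u(w))=0$. Such $X$ are dense, so
$|u(w)|=0$ by Lemma \ref{trace}. This shows that $s_i$ is central, and
$R\in Z'\otimes N$. By symmetry $R\in N\otimes Z'$, and so $R\in Z'\otimes Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
(1) Let $F$ be a Hopf automorphism as in \S1. Neither side of the equivalence
changes if we replace $(\theta,\theta')$ by $(F\theta,F\theta')$, because
$\jj(F\theta)-\jj(F\theta')=F(\jj(\theta)-\jj(\theta'))$. So we may assume that
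$\theta$ is special, and then $Z_\theta=Z$.

If $\delta^\theta=\delta^{\theta'}$, then $[\ ,\ ]^{\theta'}$ is formal by
Theorems \ref{rigid} and \ref{known}(1). By Theorem \ref{known}(2), $\theta'$ is
conjugate to a special expansion. This is equivalent to the condition on the
$\gamma_k$. So that condition holds on both sides of the equivalence, and after a
conjugation we may assume that $\theta'$ is special too. Proposition
\ref{formula} then gives
$$
\delta^\theta(a)-\delta^{\theta'}(a)=\sigma_\gr(a)\cdot(1\otimes\iota)\rD(\jj(\theta)-\jj(\theta')).
$$
Since $\iota(Z')=Z'$, Lemma \ref{inv} proves (1).

(2) By Theorems \ref{rigid} and \ref{known}(2) we may again assume that $\theta$
is special. In Proposition \ref{formula}, the map $\Div\circ\,\sigma_\gr$ is
homogeneous of weight $-2$. The second term has components only in weights
$\geq0$, because $N\wotimes N$ starts in weight $2$. So $\delta^\theta$ is formal
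if and only if the second term vanishes, and Lemma \ref{inv} applies.

(3) If $\delta^{f,\theta}$ is formal, so is its quotient $\delta^\theta$, and so
is $[\ ,\ ]^\theta$ by Theorem \ref{rigid}. Now (3) follows from Theorem
\ref{known}(4).
\end{proof}

\subsection{Formal descriptions not coming from the KV problem}

We start with a computation on cyclic words in three auxiliary letters $w,p,q$.
Write $p_i=(\ad w)^ip$ and $q_i=(\ad w)^iq$, and put
$$
h:=\bigl|[p,q]\bigl([p_3,q]+[p,q_3]\bigr)\bigr|
+3\bigl|q\,[p_1,[p,p_2]]\bigr|+3\bigl|p\,[q_1,[q,q_2]]\bigr|.
$$
For a letter $v$, let $h_v$ be the cyclic derivative of $h$. It is obtained by
deleting an occurrence of $v$, reading the remaining word from that place, and
summing over all occurrences. As for any cyclic word, we have
\begin{equation}\label{cyc}
[w,h_w]+[p,h_p]+[q,h_q]=0.
\end{equation}
Each $h_v$ is a Lie polynomial of degree $6$. Indeed $h$ is a sum of terms $|ab|$
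with Lie polynomials $a$ and $b$, and the identity $|[a,b]c|=|a[b,c]|$ lets us
isolate any chosen occurrence of a letter.

\begin{lem}\label{key}
We have
$$
|p\,\pa_ph_p|+|q\,\pa_qh_q|=-6\,|p_1q_1(p_1+q_1)|
=-2\,\bigl|(p_1+q_1)^3-p_1^3-q_1^3\bigr|.
$$
\end{lem}
\begin{proof}
The element $|p\,\pa_ph_p|$ is obtained from $h$ by replacing a cyclically
adjacent pair $pp$ by $p$ in all possible ways, and similarly for $q$. Since $h$
is symmetric in $p$ and $q$, it is enough to compute the part containing one $q$
and two $p$'s. We encode $|qw^ipw^jpw^k|$ by the monomial $A^iB^jC^k$. In this
encoding, applying $\ad w$ to a letter multiplies by the variable on its left
minus the variable on its right. Contracting an adjacent pair sets the variable
between them equal to $0$.

The first term of $h$ is the image of $|pqpq|-|qqpp|$ under the derivation
$p\mapsto p_3$, $q\mapsto q_3$. Contracting $qq$ in it gives
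$$
-\bigl(C^3-A^3+(A-B)^3+(B-C)^3\bigr)=3(A-C)\bigl(B(A+C)-B^2\bigr).
$$
Let $e_1,e_2,e_3$ be the differences of variables at three successive $p$'s. Then
$[p_1,[p,p_2]]$ is encoded by $(e_1+e_3)(e_1e_3-e_2^2)$. The two contractions of
$pp$ in the second term of $h$ correspond to $(e_1,e_2,e_3)=(A,-B,B-C)$ and
$(A-B,B,-C)$. Their sum is
$$
3(A-C)\bigl(B(A+C)-2AC-B^2\bigr).
$$
The third term does not contribute. The total is $-6(C-A)(A-B)(B-C)$, which
encodes $-6|q_1p_1^2|$.
\end{proof}

\begin{prop}\label{deriv}
If $3g+n\geq4$, there is a homogeneous derivation $u$ of $\LL$, of positive
weight, such that
$$
u(z_k)\in[z_k,\LL]\quad(0\leq k\leq n),\qquad\rD\dv u=0,\qquad\dv u\notin|H|+Z.
$$
\end{prop}
\begin{proof}
We choose a set $\mathcal{B}$ of letters, elements $b$ and $w$, and an operation
$\langle\ \rangle$ as follows.
\begin{itemize}
\item If $g\geq1$, let $\mathcal{B}=\{x_1,y_1\}$, $b=[x_1,y_1]$ and $w=x_1$, and
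let $\langle\ \rangle$ be the identity.
\item If $g=0$, let $\mathcal{B}=\{z_1,z_2,z_3\}$, $b=z_1+z_2+z_3$ and
$w=t_1z_1+t_2z_2+t_3z_3$, and let $\langle\ \rangle$ take the coefficient of
$t_1t_2t_3$.
\end{itemize}
Because $3g+n\geq4$, the element $\bar p:=z_0-b$ is a non-zero Lie polynomial in
the letters outside $\mathcal{B}$.

Define a derivation $u_1$ of the free Lie algebra on $\mathcal{B}\cup\{p,q\}$ by
$u_1(p)=[p,\langle h_p\rangle]$, $u_1(q)=[q,\langle h_q\rangle]$ and
$$
u_1(x_1)=0,\quad u_1(y_1)=h_w\quad(g\geq1),\qquad
u_1(z_i)=[z_i,\langle t_ih_w\rangle]\quad(g=0).
$$
By (\ref{cyc}) it annihilates $s:=b+p+q$. The element $h_w$ does not contain
$y_1$, and $\langle t_ih_w\rangle$ does not contain $z_i$. Moreover $|\ |$
vanishes on Lie polynomials of degree $6$. So only $p$ and $q$ contribute to the
divergence, and Lemma \ref{key} gives
$\dv u_1=-6\langle|p_1q_1(p_1+q_1)|\rangle$. Put $l=\langle h_p\rangle$ and
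$u_2=u_1+\ad l$. Then $u_2(p)=0$, $u_2(s)=[l,s]$ and $\dv u_2=\dv u_1$.

Let $\varphi$ be the homomorphism to $\LL$ which is the identity on
$\mathcal{B}$ and has $\varphi(p)=\bar p$, $\varphi(q)=-z_0$. Thus
$\varphi(s)=0$. We define $u(v)=\varphi(u_2(v))$ for $v\in\mathcal{B}$, and
$u(v)=0$ for the other letters. The equality $u\varphi=\varphi u_2$ holds on
$\mathcal{B}$, $p$ and $s$, hence everywhere. It follows that
$u(z_k)\in[z_k,\LL]$ for $0\leq k\leq n$. The weight of $u$ is $9$ if $g\geq1$,
and $12$ if $g=0$.

Next we compute $\dv u$. By the chain rule,
$$
\dv u=\varphi\sum_{v\in\mathcal{B}}\bigl|\pa_vu_2(v)-(\pa_qu_2(v))\,\pa_vb\bigr|.
$$
For Lie elements we have $\pa[a,a']=a\,\pa a'-a'\,\pa a$. Hence
$$
\sum_{v\in\mathcal{B}}(\pa_vb)\,\pa_qu_2(v)=\pa_qu_2(b)=l-s\,\pa_ql-\pa_qu_2(q).
$$
Since $|l|=0$ and $\varphi(s)=0$, we conclude that
$$
\dv u=\varphi(\dv u_2)=-6\bigl\langle\bigl|[w,\bar p]\,[w,\bar p+b]\,[w,b]\bigr|\bigr\rangle.
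$$

This element is not zero. Its part of lowest degree in $\mathcal{B}$ is
$-6\langle|[w,\bar p]^2[w,b]|\rangle$. If $g\geq1$, this is
$-6|y_1(\ad x_1)^2([x_1,\bar p]^2)|$. If $g=0$, take the component of degree
$(2,1,1)$ in $(z_1,z_2,z_3)$ and set $z_2=z_1$, which gives
$-12|z_3[z_1,[z_1,\bar p]^2]|$. Both are non-zero, since the centralizer of a
letter $v$ in $T$ is $\kk[v]$.

By the last expression in Lemma \ref{key}, $\dv u$ is a linear combination of
elements $|c^3|$ with $c\in[\LL,\LL]$. For these we have $|c|=0$, and so
$\rD|c^3|=3|c^2|\otimes|c|+3|c|\otimes|c^2|=0$. We also have
$\iota|c^3|=-|c^3|$. But $|H|+Z$ is zero in weight $9$, and $\iota$ acts as $+1$
on its part of weight $12$. Hence $\dv u\notin|H|+Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
Take a KV expansion $\theta_0$ for some framing, and $u$ as in Proposition
\ref{deriv}. Put $\theta=e^u\theta_0$. For each $k$, the derivation $u$ differs
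by an inner derivation from one which annihilates $z_k$. So $e^u(z_k)$ is
conjugate to $z_k$, and $\theta(\gamma_k)$ is conjugate to $e^{z_k}$. Also $e^u$
preserves $|H|+Z$. By (\ref{jexp}) and (\ref{KVj}),
$$
\jj(\theta)\equiv\dv u+\tfrac12u(\dv u)+\cdots\pmod{|H|+Z}.
$$
As $\rD$ commutes with $u$, it annihilates every term on the right. Therefore
$\delta^\theta$ is formal by Theorem \ref{class}(2). On the other hand, $|H|+Z$
is a graded subspace which does not contain the lowest term $\dv u$. So
$\jj(\theta)\notin|H|+Z$, and (\ref{KVj}) completes the proof.
\end{proof}

\subsection{Positive characteristic}

\begin{proof}[Proof of Theorem \ref{charp}]
Let $\kk$ have characteristic $\ell>0$, and suppose that $\delta^\theta$ is
formal. We may assume that $\kk$ is algebraically closed.

First let $g\geq1$. Put $\chi(\gamma)=1$ if $\gamma$ vanishes in
$H_1(S;\mathbb{Z}/\ell)$, and $\chi(\gamma)=0$ otherwise. The linear extension of
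$\chi$ factors through the group algebra of a finite $\ell$-group, whose
augmentation ideal is nilpotent. So it is a continuous functional on the
completed Goldman Lie algebra. For loops $\gamma$ and $\gamma'$ we have
$\chi([\gamma,\gamma'])=(\gamma\cdot\gamma')\chi(\gamma\gamma')$. This is $0$,
because $\chi(\gamma\gamma')\neq0$ forces
$\gamma\cdot\gamma'\equiv0\pmod\ell$. Since $\chi(1)=1$, the constant loop is not
a bracket. However, $[|x_1|,|y_1|]^\theta$ has weight $0$ by Theorem \ref{rigid}.
Its constant term is the intersection number of the homology classes of
$\theta\inv(x_1)$ and $\theta\inv(y_1)$. These agree with $[\alpha_1]$ and
$[\beta_1]$ modulo boundary classes, so the bracket is $\pm|1|$. This is a
contradiction.

Now let $g=0$. We will produce an isomorphism between the additive and the
multiplicative formal groups. The formula for $\eta$ in \cite[\S3]{K} gives the
following identities in $\mathbb{Z}\pi$, for $k>l\geq1$:
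\begin{equation}\label{eta}
\eta(\gamma_l,\gamma_l)=\gamma_l-\gamma_l^2,\quad
\eta(\gamma_k,\gamma_l)=-(\gamma_k-1)(\gamma_l-1),\quad
\eta(\gamma_l,\gamma_k)=0.
\end{equation}
The first one also holds for $l=n$. From the definitions,
$\kappa(\gamma,\gamma')=-(1\otimes\gamma')\tD\eta(\gamma,\gamma')(1\otimes\gamma)$.
Hence the component $\kappa_\gr$ of $\kappa^\theta$ of weight $-2$ satisfies
$\kappa_\gr(z_k,z_l)=\delta_{kl}(z_k\otimes1-1\otimes z_k)$.

Let $\rho_X,\rho_Y:\TT\to\kk[[X_1,\dots,X_n,Y_1,\dots,Y_n]]$ send $z_k$ to the
commuting variables $X_k$ and $Y_k$ respectively. Apply Lemma \ref{offdiag} with
$d=1$, at generic values of $X$ and $Y$, to the components of
$(\mu^\theta,\kappa^\theta)$ of weight different from $-2$. We obtain
\begin{equation}\label{Phi}
(\rho_X\otimes\rho_Y)\kappa^\theta(a,a)=(\rho_X\otimes\rho_Y)\kappa_\gr(a,a)
\quad\text{for }a\in\ker\rho_X=\ker\rho_Y.
\end{equation}
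We take $a=\theta(\zeta)-1$ with $\zeta=\gamma_1\gamma_2\gamma_1\inv\gamma_2\inv$,
and from now on set $X_k=Y_k=0$ for $k\geq3$. Put
$$
f_k(X)=\rho_X\theta(\gamma_k),\qquad t_k=f_k(X)/f_k(Y),\qquad d_k=X_k-Y_k\qquad(k=1,2).
$$

The left side of (\ref{Phi}) is the image of $-\eta(\zeta,\zeta)$ under
$\gamma_k\mapsto t_k$. Write
$\zeta-1=\sum_kL_k(\gamma_k-1)=\sum_l(\gamma_l-1)R_l$. Then
$\eta(\zeta,\zeta)=\sum_{k,l}L_k\eta(\gamma_k,\gamma_l)R_l$. The images of
$(L_1,L_2)$ and $(R_1,R_2)$ are $(1-t_2,t_1-1)$ and
$-(t_1t_2)\inv(1-t_2,t_1-1)$. So by (\ref{eta}) the left side equals
$$
(t_1t_2)\inv(1-t_1)(1-t_2)(1-t_1t_2).
$$
The right side is $\sum_{k=1,2}d_kD_k(X,Y)D_k(Y,X)$, where
$D_k=(\rho_X\otimes\rho_Y)\pa a/\pa z_k$. Since
$d_1D_1+d_2D_2=\rho_X(a)-\rho_Y(a)=0$, we have $(D_1,D_2)=\phi\cdot(-d_2,d_1)$
for some power series $\phi$. Thus the right side is divisible by
$d_1d_2(d_1+d_2)$.

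The series $1-t_1$, $1-t_2$ and $1-t_1t_2$ have the linear terms $-d_1$, $-d_2$
and $-(d_1+d_2)$, which are pairwise non-proportional. Each of the primes $d_1$,
$d_2$ and $d_1+d_2$ divides one of the three series, and this must be the one
with the corresponding linear term. Hence $f_1$ depends only on $X_1$, $f_2$ only
on $X_2$, and $f_1f_2$ only on $X_1+X_2$. It follows that $f_1$ and $f_2$ are the
same series $f(s)=1+s+\cdots$, and that $f(s)f(s')=f(s+s')$. Then
$f(s)^\ell=f(\ell s)=1$, whereas $f(s)^\ell=1+s^\ell+\cdots$. This contradiction
proves the theorem.
\end{proof}

\end{document}
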